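\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\overline{M}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Ho}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pf}{\noindent\textsc{Proof: }}

\title{A refined quantum McKay correspondence for polyhedral singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a finite group $G\subset SO(3)$, Bryan and Gholampour expressed the
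Gromov-Witten partition function of $Y=G\text{-Hilb}(\C^3)$ through an ADE
root system. We compute its refinement, the equivariant partition function of
the Calabi-Yau fivefold $Y\times\C^2$, in all genera and all non-zero curve
classes and for arbitrary weights $\ep_1,\ep_2$ on $\C^2$. Their theorem is the
case $\ep_1+\ep_2=0$. The same proof treats the product of any ADE resolution
with $\C^3$. Its main ingredient is a vanishing theorem for integrals of five
and of seven Hodge classes.
\end{abstract}
\maketitle

\section{Introduction}

Fix a finite subgroup $G\subset SO(3)$ and write
\[
Y=G\text{-Hilb}(\C^3)
\]
for Nakamura's crepant resolution of $\C^3/G$. The preimage $\Gh\subset SU(2)$
of $G$ determines an ADE root system $R$, with one simple root for each
non-trivial irreducible representation of $\Gh$. A simple root is called
\emph{binary} when its representation does not descend to $G$. Bryan and
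Gholampour \cite{BG} found all the Gromov-Witten invariants of $Y$ of non-zero
degree. Their theorem amounts to the following rule.

\medskip\noindent\textbf{Quantum McKay correspondence:}
\[
\text{non-binary positive root }\alpha\quad\longmapsto\quad
\text{a contribution of }\tfrac12\text{ to the BPS count.}
\]

The scalars act on $\C^3$, with weight $t$ say, and rescale the volume form of
$Y$. In this situation M-theory predicts a two-parameter refinement of the
genus expansion \cite{NO}. Brini and Schuler \cite{BrS} define it as the
equivariant Gromov-Witten theory of $Y\times\C^2$. We compute this refinement
completely. If $h(\alpha)$ denotes the inner product of $\alpha$ with the sum
of the binary roots, the rule becomes:

\medskip\noindent\textbf{Refined quantum McKay correspondence:}
\[
\text{non-binary positive root }\alpha\quad\longmapsto\quad
\text{a contribution of }\frac{e^{h(\alpha)t/2}}{e^{t/2}+e^{-t/2}}.
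\]

The proof in \cite{BG} passes to a deformation containing only
$(-1,-1)$-curves. That deformation destroys the torus action, so it cannot be
used here. We study instead the poles of the genus $g$ potential in the quantum
parameters. We show that each polar part consists of a single term, and that
this determines the potential. An outline is in \S\ref{overview}.

\subsection{The main result}
Put $\Lambda(a)=a^g-\lambda_1a^{g-1}+\dots+(-1)^g\lambda_g$, where the
$\lambda_i$ are the Chern classes of the Hodge bundle. Let a torus act on $\C^2$
with weights $\ep_1,\ep_2$. The \emph{refined Gromov-Witten invariants} of $Y$
are the invariants of $Y\times\C^2$,
\[
\N^g_\beta=\int_{[\M_g(Y,\beta)]^{vir}}
\frac{\Lambda(\ep_1)\Lambda(\ep_2)}{\ep_1\ep_2},
\]
defined by localization and subject to the Calabi-Yau condition
$3t+\ep_1+\ep_2=0$. Since $\N^g_\beta$ is homogeneous of degree $2g-2$ in the
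weights, no genus variable is needed in the partition function
\[
Z^{Y\times\C^2}=\exp\Big(\sum_{g\ge0}\sum_{\beta\ne0}\N^g_\beta\,q^\beta\Big).
\]

Let $\Sh$ be the minimal resolution of $\C^2/\Gh$, so that $H_2(\Sh,\Z)$ is the
root lattice $\Z R$. For a set $J$ of mutually orthogonal simple roots, let
$S_J$ be the nodal surface obtained by contracting the corresponding curves, and
let
\[
c:\Z R\to\Z R/\Z J=H_2(S_J,\Z),\qquad
h(\alpha)=\sum_{\alpha'\in J}(\alpha,\alpha').
\]
By Boissi\`ere and Sarti \cite{BoS} (see also \cite[\S2.2]{BG}), the binary roots
form such a set $J$, the zero fibre of $x^2+y^2+z^2:Y\to\C$ is $S_J$, and
$H_2(Y,\Z)=H_2(S_J,\Z)$. We write $[a]=e^{a/2}-e^{-a/2}$.

\begin{thm}\label{main}
For every finite $G\subset SO(3)$, with $J$ the set of binary roots,
\[
Z^{Y\times\C^2}=\prod_{\alpha\in R^+\setminus J}\exp\left(\sum_{d=1}^\infty
\frac{e^{d\,h(\alpha)t/2}}{e^{dt/2}+e^{-dt/2}}\cdot
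\frac{q^{d\,c(\alpha)}}{d\,[d\ep_1][d\ep_2]}\right).
\]
\end{thm}

For $\ep_1=-\ep_2=i\lambda$, Mumford's relation
$\Lambda(a)\Lambda(-a)=(-a^2)^g$ turns $\N^g_\beta$ into $\lambda^{2g-2}$ times
the ordinary invariant. The summand becomes
$\frac1{2d}(2\sin\frac{d\lambda}2)^{-2}q^{d\,c(\alpha)}$, and we recover
\cite[Theorem~1]{BG} in its Gopakumar-Vafa form.

Our proof involves flops of $Y$, so we work with a larger class of threefolds.
Let a torus act on $S_J$ through the scalars, with weight $t/2$ on $\C^2$. Call a
smooth quasi-projective threefold with a torus action \emph{admissible} if $S_J$
is the zero scheme of an equivariant function on it of weight $w\neq0$, where
$w=2t$ unless $J$ is empty. The Calabi-Yau condition now reads
$t+w+\ep_1+\ep_2=0$. Theorem~\ref{main} is a special case of the following.

\begin{thm}\label{general}
For every admissible threefold $Y$,
\[
\log Z^{Y\times\C^2}=\sum_{\alpha\in R^+\setminus J}\ \sum_{d=1}^\infty
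\frac{e^{d\,h(\alpha)t/2}\,[dt]}{[dw][d\ep_1][d\ep_2]}\cdot
\frac{q^{d\,c(\alpha)}}d .
\]
\end{thm}

\subsection{Applications}
Later work on these singularities has concerned sheaf counting \cite{BG2,Mo} and
the crepant resolution conjecture \cite{Hu,BM}. The results closest to ours
concern other fivefolds. Brini and Schuler \cite[Theorem~A1]{BrS} evaluate the
refined invariants of the resolved conifold for one particular two-dimensional
torus. Schuler \cite{Sch} treats skeletal, locally anti-diagonal actions, for
which two of the five Hodge classes at each fixed point cancel and the
topological vertex applies. For general weights, Giacchetto, Pandharipande and
Schuler \cite{GPS} conjecture formulas for quintuple Hodge integrals and prove
them in two limits, and Holmes and Schuler \cite{HS} give numerical experiments.
No such cancellation is assumed in Theorem~\ref{main}, and $Y$ is not toric
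unless $G$ is abelian.

\subsubsection{Refined BPS states}
The refined BPS indices $\mathsf n_\beta$ are defined by
\[
\log Z^{Y\times\C^2}=\sum_{\beta\neq0}\sum_{d\ge1}
\frac{\mathsf n_\beta(d\ep_1,d\ep_2)}{d\,[d\ep_1][d\ep_2]}\,q^{d\beta}.
\]
As explained in \S\ref{overview}, if a class $\beta\ne0$ comes from a positive
root, it comes from exactly $2^k$ of them, with $0\le k\le3$.
Theorem~\ref{main} then says
\[
\mathsf n_\beta=(e^{t/2}+e^{-t/2})^{k-1},
\]
and all other $\mathsf n_\beta$ vanish. So $\mathsf n_\beta$ is the character of
a representation of $SU(2)$ precisely when the unrefined count is an integer.

\subsubsection{ADE surfaces}
Taking $J=\emptyset$ and $Y=\Sh\times\C$ in Theorem~\ref{general}, we obtain, for
any weights $\ep_1,\ep_2,\ep_3$ on $\C^3$ with sum $-t$,
\[
\log Z^{\Sh\times\C^3}=\sum_{\alpha\in R^+}\sum_{d\ge1}
\frac{[dt]}{[d\ep_1][d\ep_2][d\ep_3]}\cdot\frac{q^{d\alpha}}d .
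\]

\subsubsection{Stable pairs}
Brini and Schuler conjecture that $Z^{Y\times\C^2}$ is the Chern character of the
$K$-theoretic stable pairs series of $Y$. Theorem~\ref{main} evaluates the
Gromov-Witten side of this conjecture. We do not compute the other side.

\section{Proof of Theorem~\ref{general}}

\subsection{Overview}\label{overview}
We regard the weights as general complex numbers satisfying the stated relations.
Identify $\mathfrak h=H^2(\Sh,\C)$ with its dual so that $(\alpha,\alpha)=2$ for
roots, and let $\fa=J^\perp$. The roots outside $\pm J$ cut $\fa_{\mathbb R}$ into
chambers (compare \cite{NW}). The roots positive on a chamber, together with $J$,
form a positive system in which the elements of $J$ are simple. Each chamber
therefore gives an admissible threefold (existence is shown in \S\ref{geometry}),
with lattice of curve classes $\Z R/\Z J$. The walls of the chamber correspond to
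the exceptional curves of its surface $S_J$.

Let $Y$ and $Y'$ belong to adjacent chambers. Let $C\subset Y$ be the curve of
the common wall and $k$ the number of nodes of $S_J$ on $C$. The simple root of
$C$ and its $k$ neighbours in $J$ form a diagram $\Gamma$ of type $A_1$, $A_2$,
$A_3$ or $D_4$. There are $2^k$ roots of class $C$, obtained by adding subsets of
the neighbours. The only other root whose class is a positive multiple of $C$ is
the highest root of $D_4$, which has class $2C$ and is orthogonal to $J$. We will
prove three formulas:
\begin{align}
\N^g_\beta(Y)&=\N^g_\beta(Y')\qquad\text{for }\beta\notin\Z C,\label{wall}\\
\sum_g\N^g_C&=\frac1{[\ep_1][\ep_2]}\left(\frac{[w]}{[t]}\right)^{k-1},
\label{one}\\
\N^g_{dC}&=d^{2g-3}\N^g_C+
\begin{cases}(d/2)^{2g-3}\N^g_\circ&\text{if $k=3$ and $d$ is even,}\\
0&\text{otherwise.}\end{cases}\label{cover}
\end{align}
Here $\N^g_\circ$ is the value of $\N^g_C$ given by \eqref{one} for $k=0$.

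These imply the theorem. Given an effective class $\beta\ne0$, move along a
general segment from the chamber of $Y$ to the opposite chamber, where $\beta$ is
not effective. If no wall on the way has $\beta\in\Z C$, then $\N^g_\beta=0$ by
\eqref{wall}. Otherwise \eqref{wall} reduces us to $\beta=dC$ with $d>0$. Then
\eqref{one} and \eqref{cover} give the asserted value, because
$\sum_{c(\alpha)=C}e^{h(\alpha)t/2}=([2t]/[t])^k$.

After the genus zero computation in \S\ref{geometry}, we show in \S\ref{frames}
that the poles of a semisimple theory are governed by certain Hodge integrals. We
prove the required vanishing of those integrals in \S\ref{gap}, using explicit
models introduced in \S\ref{models}. We compare $Y$ with the models in
\S\ref{compare} and prove the three formulas in \S\ref{finish}.

\subsection{Geometry of $Y$ and the genus zero theory}\label{geometry}
Let $W_J$ be the group generated by the reflections in $J$, and let
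$\mathcal Z\to B=\mathfrak h/W_J$ be the equivariant semiuniversal deformation of
$S_J$ \cite[Theorem~1]{KM}. The squares of the roots in $J$ are smoothing
parameters for the nodes. Hence $\mathcal Z$ is smooth. For $J\ne\emptyset$, its
restriction to the line where these squares are equal and the $W_J$-invariant
linear forms vanish is an admissible threefold.

Let $Y$ be any admissible threefold. Its fixed locus consists of points and at
most one curve, which we call $C_0$. A curve through three nodes is necessarily
$C_0$. Give a fixed point the \emph{charge} $m=t$ if it is a smooth point of
$S_J$, and $m=w$ if it is a node. The tangent weights of $Y$ there are
\begin{equation}\label{weights}
(a,\ m-a,\ t+w-m)
\end{equation}
for some $a$, and any two exceptional curves through the point have the weights
$a$ and $m-a$.

Let $N$ be the normal bundle of $C$. The differential of the defining function of
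$S_J$ maps $N$ onto the ideal sheaf in $\cO_C$ of the $k$ nodes, with weight $w$.
The kernel is Serre dual to the image, and so
\begin{equation}\label{normal}
H^0(N)-H^1(N)=(k-1)(e^t-e^w)
\end{equation}
as characters. For $C=C_0$ we get $N=\cO(k-2)\oplus\cO(-k)$, with weights $t$ and
$w$.

Let $\Omega$ be the Gromov-Witten cohomological field theory (CohFT) of
$Y\times\C^2$. Pulling back to $\Sh$ identifies its state space with
$H=\C\one\oplus\fa$, where divisor classes are lifted so as to have integral
zero. The metric is $\eta(a,b)=(w\ep_1\ep_2)^{-1}\int_{\Sh}ab$. On $\fa$ it equals
$-(a,b)/w\ep_1\ep_2$.

\begin{lem}\label{zero}
Theorem~\ref{general} holds in genus zero. The quantum product of $a,b\in\fa$ is
\begin{equation}\label{product}
a*b=-\frac{t^2|\Gh|}4(a,b)\one-\frac t2\sum_{\alpha\in R^+\setminus J}
\alpha(a)\alpha(b)\frac{1+q^{c(\alpha)}}{1-q^{c(\alpha)}}\,\alpha ,
\end{equation}
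a rational function which is the same for all chambers.
\end{lem}
\pf Let $N_\beta(\cdot)$ denote ordinary genus zero invariants. The fixed stable
maps to $Y$ and to $\mathcal Z$ are those to $S_J$, where
$T_Y-\C_w=T_{\mathcal Z}-T_0B$. So $wN_\beta(Y)=e(T_0B)N_\beta(\mathcal Z)$. The
right side is the restriction to $0$ of the push-forward of the virtual class
under the proper map $\M_0(\mathcal Z,\beta)\to B$. This push-forward is a divisor
supported on the images of the hyperplanes $\alpha^\perp$ with
$\alpha\in R^+\setminus J$.

Over a transverse disc at a general point of such an image there is one compact
curve, a $(-1,-1)$-curve of class $c(\alpha)$ \cite{KM,BKL}. Its $d$-fold covers
contribute $d^{-3}$. The product of the roots of a given class is a function on
$B$, and each factor has weight $t$. Hence
$wN_\beta(Y)=t\sum_{d\,c(\alpha)=\beta}d^{-3}$. Formula \eqref{product} follows on
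adding the classical terms from \cite[\S3.2]{BG}:
\[
\int_{\Sh}1=\frac4{t^2|\Gh|},\qquad
\int_{\Sh}a_1a_2a_3=\frac t2\sum_{\alpha\in R^+}\alpha(a_1)\alpha(a_2)\alpha(a_3).
\qquad\qed
\]

\subsection{Poles of semisimple theories}\label{frames}
A \emph{frame} for $(H,\eta,\one)$ is a basis $r_i(z)$ of $H[[z]]$ with
$\eta(r_i(z),r_j(-z))=\delta_{ij}$ and $\eta(\one,r_i(0))\ne0$. For a series $v(z)$
with $v(0)\neq0$, put
\[
K_{g,n}[v]=\sum_{l\ge0}\frac{v(0)^{2-2g-n-l}}{l!}\,
\pi_*\prod_{i=n+1}^{n+l}\psi_i\big(v(0)-v(\psi_i)\big)\in H^*(\M_{g,n}),
\]
where $\pi$ forgets the extra points. A frame defines a CohFT with unit by a sum
over stable graphs whose vertices are coloured by the indices $i$. Vertices, legs
with insertion $a$, and edges carry respectively
\[
K[\eta(\one,r_i)],\qquad\eta(a,r_i(\psi)),\qquad
\frac{\delta_{ij}-\eta(r_i(\psi),r_j(\psi'))}{\psi+\psi'}.
\]
In the usual notation, the $r_i$ are the columns of $R(-z)$. We use the following
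parts of Givental-Teleman theory \cite{Gi,Te,PPZ}.
\begin{itemize}
\item[(F1)] A semisimple CohFT with unit, or a formal family of them, comes from a
frame, unique up to order and signs. The $r_i(0)$ are the normalized idempotents.
\item[(F2)] Suppose that a family satisfies
$\partial_a\Omega_{g,n}=\pi_*\Omega_{g,n+1}(\dots,a)$, as holds for shifts and by
the divisor equation. Then, with $u_i$ the canonical coordinates,
\begin{equation}\label{ode}
z\,\partial_ar_i=(\partial_au_i-a*)\,r_i.
\end{equation}
\item[(F3)] Suppose that $P^*(-z)P(z)=1$. The theory with frame $Pr_i$ is obtained
from the theory with frame $r_i$ by the translation $z(\one-P^*(z)\one)$, followed
by Givental's graph sum with legs $P^*(\psi)$.
\item[(F4)] Multiplying $r_i$ by
$\rho(z)=\exp\sum_{l\ge1}a_l\frac{B_{2l}}{(2l)!}z^{2l-1}$ multiplies each vertex of
colour $i$ by the Hodge class $\Ho_\rho=\exp(-\sum a_l\ch_{2l-1})$.
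\end{itemize}
The last statement is Mumford's formula. The product of Stirling series
\[
\rho=\gamma(a_1,\dots,a_n):=\exp\sum_i\sum_{l\ge1}
\frac{B_{2l}}{2l(2l-1)}\Big(\frac z{a_i}\Big)^{2l-1}
\]
has $\Ho_\rho=\prod\Lambda(a_i)/a_i^g$. To \emph{twist} a theory by
$(a_1,\dots,a_n)$ means to multiply it by $\prod\Lambda(a_i)/a_i$. This rescales
the metric and multiplies the frame by $\gamma(a_1,\dots,a_n)$ and a constant. We
write $F_g=\int\Omega_{g,0}$ for $g\ge2$, and $dF_1(a)=\int\Omega_{1,1}(a)$.

Given $\rho$ and $\mu\ne0$, let $\phi_j(z)=(1-jz/\mu)^{-1}$ and
\[
\langle j_1,\dots,j_n\rangle_g=\int_{\M_{g,n}}\Ho_\rho\,K_{g,n}[\phi_1]\,
\phi_{j_1}(\psi_1)\cdots\phi_{j_n}(\psi_n).
\]
The string equation gives, for $g\ge2$ and $n\geq0$,
\begin{equation}\label{string}
\mu\langle1,j_1,\dots,j_n\rangle_g=(j_1+\dots+j_n)\langle j_1,\dots,j_n\rangle_g.
\end{equation}

\begin{defn}
The pair $(\rho,\mu)$ has a \emph{gap} on a set $\mathcal N$ of positive integers
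if $\langle j_1,\dots,j_n\rangle_g=0$ whenever $n\ge1$, all $j_i$ lie in
$\mathcal N$, and $\sum(j_i-1)<2g-2$.
\end{defn}

Let $A$ be a domain over $\C$. Consider a frame $r_0,r_1,\dots$ with coefficients
in $A[[y]]$ which satisfies \eqref{ode} for $\partial_D=\partial_y$, where $D\in H$.
We call it a \emph{simple degeneration} if
\begin{itemize}
\item $\partial_yu_0-\mu/y$ and the other $\partial_yu_i$ are regular at $y=0$, for
some $\mu\in\C^*$;
\item $\eta(D,r_0(0))$ and the $\eta(\one,r_i(0))$ with $i\ne0$ are units.
\end{itemize}
The polar term of \eqref{ode} then shows that $r_0|_{y=0}=\rho(z)e$, with
$\eta(e,e)=1$ and $\rho(0)=1$. From $D*\one=D$ we get $\eta(\one,e)=0$. We call
$(\rho,\mu)$ the \emph{type} and put $\kappa=\eta(D,e)/\mu$, so that
\begin{equation}\label{kappa}
\kappa^2\mu^3=\operatorname{Res}_{y=0}\eta(D*D,D).
\end{equation}

\begin{lem}\label{pole}
For a simple degeneration,
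\[
s:=r_0/\rho=e+\sum_{j\ge1}\sigma_j(y)\phi_j(z).
\]
Call $j$ \emph{resonant} if $\sigma_j\ne0$. In that case $\sigma_j$ has order exactly
$j$ in $y$, and its leading coefficient is orthogonal to $e$. If $(\rho,\mu)$ has a
gap on the resonant integers, then
\[
F_g-\langle\ \rangle_g(\kappa y)^{2-2g}\quad(g\ge2)\qquad\text{and}\qquad
dF_1(a)-\langle0\rangle_1\frac{\eta(a,e)}{\kappa y}
\]
are regular at $y=0$.
\end{lem}
\pf Write $s=\sum s_ly^l$ and let $\Pi$ be the orthogonal projection to $e^\perp$.
By \eqref{ode}, $(lz-\mu\Pi)s_l$ is a combination of $s_0=e,\dots,s_{l-1}$ with
matrix coefficients independent of $z$. So for $l\ge1$ the vector $s_l$ is rational
in $z$ and vanishes at infinity. Away from $z=0$ it has at most simple poles, at
$\mu/j$ with $j\le l$. It has no pole at $0$, being a power series. This gives the
expansion, with $\sigma_j=O(y^j)$. Taking residues, $\sigma_j$ solves \eqref{ode} at
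$z=\mu/j$. The same recursion then gives the claims about its leading term.

By (F4) we may replace $r_0$ by $s$ in the graph sum and put $\Ho_\rho$ at the
vertices of colour $0$. The frame condition turns the edges of colours $(0,i)$ and
$(0,0)$ into
\[
-\sum_j\frac j\mu\,\phi_j(\psi)\,\phi_j(-\psi')\,\eta(\sigma_j,r_i(\psi')),\qquad
-\sum_{j,l}\frac{jl\,\eta(\sigma_j,\sigma_l)}{\mu(j+l)}\,\phi_j(\psi)\phi_l(\psi').
\]
Write $v=\eta(\one,s)=\sum_{j\ge1}v_j\phi_j$. Letting $z\to\infty$ in
$z\partial_yv=(\partial_yu_0)v-\eta(D,s)$ gives the exact identity
$\sum v_j/j=\kappa y$. In particular $1$ is resonant, and
\begin{equation}\label{leaf}
z(\kappa y\,\phi_1-v)=\mu\sum_{j\ge2}\frac{v_j}j(\phi_1-\phi_j).
\end{equation}
The class $K[v]$ is the translate by \eqref{leaf} of
$K_{g,n}[\kappa y\phi_1]=(\kappa y)^{2-2g-n}K_{g,n}[\phi_1]$.

Thus, at a vertex of colour $0$, every $\phi_j$ coming from an edge or from
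\eqref{leaf} has $j$ resonant and has a coefficient divisible by $y^j$. Such a
vertex, of genus $g'$, contributes terms
\[
\langle j_1,\dots,j_n\rangle_{g'}\cdot O\big(y^{2-2g'+\sum(j_i-1)}\big).
\]
The gap makes these regular when $n\ge1$, and vertices of other colours are
regular. Only the term with one vertex and $n=0$ remains. For $dF_1$, the graph with
a loop is regular by the same count, and the other graph has the stated pole.\qed

\subsection{Two families of Landau-Ginzburg models}\label{models}
Superpotentials of the following kind are familiar as mirrors of ADE resolutions
\cite{BMS}. We need them with arbitrary coefficients. Let $\ell(x)=\log\sinh(x/2)$.
The model of \emph{type A}, with \emph{charges} $m_j$ at the points $y_j$, is
\[
W=m_0x+\sum_{j=1}^nm_j\,\ell(x-y_j),\qquad x\in\C/2\pi i\Z .
\]
We always assume that the charges and the limits $W'(\pm\infty)$ are non-zero. Put
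$f_j=\partial W/\partial y_j$, and let $H$ be the span of $1,f_1,\dots,f_n$ modulo
$W'=m_0-\sum f_j$. For general $y$ the $n$ critical points $p_i$ are non-degenerate,
by Sard's theorem and $\partial W'/\partial y_1\ne0$. Multiply elements of $H$ as
functions on the $p_i$, put $u_i=W(p_i)$, and define
\[
\eta(f,f')=\sum_i\frac{f(p_i)f'(p_i)}{W''(p_i)},\qquad
\eta(f,r_i)=\frac{e^{u_i/z}}{\sqrt{2\pi z}}\int_{p_i}fe^{-W/z}dx
\qquad(f,f'\in H).
\]
The integral stands for its formal Gaussian expansion at $p_i$. The residue theorem
shows that $\eta(f_j,f_l)$ and $\eta(1,1)$ are constant. It also shows that, up to
constants, the numbers $\eta(f_i*f_j,f_l)$ are the third derivatives of
\begin{equation}\label{prepot}
\sum_{j<l}m_jm_l\Li_3(e^{y_l-y_j}).
\end{equation}

For the model of \emph{type D}, take $m_0=0$ and put charges $m_j$ at both $\pm y_j$,
$2m_+$ at $0$, and $2m_-$ at $\pi i$. Keep only the even part of $H$ and one critical
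point from each pair $\pm p_i$. The rank is $n+1$, and the sum \eqref{prepot} over all
pairs of charges is halved.

Put $q_j=e^{y_{j+1}-y_j}$, with $y_{n+1}=0$ in type D. Let $M_j$ be the limiting value
of $W'$ between $y_{j+1}$ and $y_j$ as $q\to0$, extended so that $M_{j-1}=M_j+m_j$ for
$1\le j\le n$.

\begin{lem}\label{LG}
\textup{(a)} The $r_i$ form a frame satisfying \eqref{ode}. Its CohFT is rational in
$q$ and $m$. It is regular wherever the charges lie at distinct points, and also at
$q=0$.

\textup{(b)} For general $m$, at $q=0$ we have
\[
r_j=\gamma(-M_j,M_{j-1},-m_j)\,r_j(0),\qquad W''(p_j)=-M_jM_{j-1}/m_j\qquad(j\le n),
\]
and in type D also
\[
r_{n+1}=\gamma(M_n,m_+,-2m_+,m_-,-2m_-)\,r_{n+1}(0),\qquad W''(p_{n+1})=M_n=m_++m_-.
\]
Moreover $f_l(p_j)-f_l(p_{j+1})=-M_j\,\partial\log q_j/\partial y_l$ there.

\textup{(c)} A general collision of total charge $\mu\ne0$ is a simple degeneration.
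When $m_j$ meets $m_l$, its type is
\[
\mu=m_j+m_l,\qquad\rho=\gamma(\mu,-m_j,-m_l).
\]
When, in type D, $y_j$ meets $0$ or $\pi i$, its type is
\[
\mu=2(m_j+m_\pm),\qquad\rho=\gamma(\mu,-\mu/2,-m_j,m_\pm,-2m_\pm).
\]
\end{lem}
\pf The functions $f_jf_l$ for $j\ne l$, and $f_j^2+f_jW'$, lie in the span of
$1,f_1,\dots,f_n$. Also
\[
-z\,\partial_{y_j}(f_je^{-W/z})=(f_j^2+f_jW')e^{-W/z}+z\,\partial_x(f_je^{-W/z}).
\]
This proves \eqref{ode} in type A. Type D follows by restriction.

For general $m$ the $r_j$ are holomorphic at $q=0$, where \eqref{ode} forces them to be
multiples of $r_j(0)$. The factor is found by taking $f=1$. In the variable $e^{x-y_j}$,
or $\cosh x$ for $p_{n+1}$, the integral becomes Euler's, with value
\[
\frac{\Gamma(-M_j/z)\Gamma(1-m_j/z)}{\Gamma(1-M_{j-1}/z)}\qquad\text{or}\qquad
\frac{\Gamma(\frac12-m_+/z)\Gamma(\frac12-m_-/z)}{\Gamma(1-M_n/z)}
\]
up to an exponential factor. Stirling's series and the duplication formula give the
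factors in (b). The other formulas in (b) come from solving $W'=0$ in the limit. By
\eqref{ode}, $\eta(r_i(z),r_j(-z))$ vanishes for $i\ne j$ and is independent of $y$ for
$i=j$. So (b) shows that the $r_i$ form a frame.

In (c), exactly one critical point is trapped in the collision. The others tend to the
critical points of the model with merged charges. Centre $x$ at the collision and
substitute $x=y\xi$. Then $W-\mu\log y$ and the $yf_j$ are holomorphic in $(\xi,y)$ near
a non-degenerate critical point, so the degeneration is simple. The leading term of the
integral with $f=1$ is Euler's again:
\[
\frac{\Gamma(1-m_j/z)\Gamma(1-m_l/z)}{\Gamma(2-\mu/z)}\qquad\text{or}\qquad
\frac{\Gamma(1-m_j/z)\Gamma(\frac12-m_\pm/z)}{\Gamma(\frac32-\mu/2z)} .
\]
Comparison with $\eta(\one,r_0)=\kappa y\phi_1\rho+O(y^2)$ gives $\rho$.

The graph sum is symmetric in the critical points and independent of the signs of the
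$r_i$, hence rational. We must exclude poles where critical points merge. As $m$ varies,
the numerator of $W'$ is a general polynomial in $e^x$, or in $\cosh x$. By Hartogs'
theorem we may therefore assume that just two critical points merge. In a suitable
holomorphic coordinate, $W=\xi^3/3-\tau\xi+u$. Integration by parts replaces $f\,dx$ by
$\sum_l(a_l+b_l\xi)z^l\,d\xi$, with $a_l,b_l$ holomorphic in the parameters. So our frame
is obtained, by a matrix $P$ holomorphic at $\tau=0$, from the frame of the Airy integrals
together with trivial summands. Up to normalization, the Airy frame defines the shifted
$3$-spin class of Witten, which is polynomial in $\tau$ \cite{PPZ}.

By (F3) it suffices to check that the translation creates no pole. Take the $a_l,b_l$
belonging to $f=1$ and treat them as variables. By the graph sum, the translated classes
are polynomials in $\tau^{\pm1},a_l,b_l$ and $(a_0^2-\tau b_0^2)^{-1}$. Their Taylor
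coefficients at $(a_0,b_0)=(1,0)$ are push-forwards of Witten classes times $\psi$
classes, so they are regular at $\tau=0$. Hence $\tau^{-1}$ is not needed. Finally
$a_0\ne0$ at $\tau=0$, because $dx/d\xi\ne0$.

The classes are thus holomorphic in $(q,m)$ for $0<|q_j|<1$. Their Laurent coefficients
with a negative exponent vanish for general $m$, and so for all $m$.\qed

\subsection{The gap}\label{gap}
Part (i) of the next result is due to Liu, Yang, Zhang and Zhou. We deduce the other two
parts by bringing an extra charge up to a collision.

\begin{prop}\label{gaps}
For non-zero weights, $(\rho,\mu)$ has a gap on $\mathcal N$ in these cases.
\begin{enumerate}
\item[(i)] $\rho=\gamma(\mu,w_1,w_2)$ with $\mu+w_1+w_2=0$, and $\mathcal N=\Z_{>0}$.
\item[(ii)] $\rho=\gamma(2m,-m,w_1,w_2,w_3)$ with $m+\sum w_i=0$, $\mu=2m$, and
$\mathcal N$ the odd integers.
\item[(iii)] $\rho=\gamma(3m,-\frac{3m}2,-m,\frac m2,w_1,w_2,w_3)$ with $m+\sum w_i=0$,
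$\mu=3m$, and $\mathcal N$ the integers prime to $6$.
\end{enumerate}
\end{prop}
\pf Each bracket is a homogeneous rational function of the weights, so a Zariski dense set
of ratios suffices. Let $\mu=1$ and $\rho=\gamma(1,p,-p-1)$, with $p$ a positive integer.
Evaluate the genus $g\geq2$ descendant potential of $\Ho_\rho$ at
$t_i=x\delta_{i0}+\delta_{i1}-1+\sum_{j\ge1}j^iT_j$. By
\cite[Proposition~1.2 and Theorem~1.4]{LYZZ}, the result is
\[
\sum_n\frac1{n!}\sum_{j_1,\dots,j_n}\langle j_1,\dots,j_n\rangle_g\,
x^{2-2g+\sum(j_i-1)}\,T_{j_1}\cdots T_{j_n},
\]
and only the term $n=0$ contains a negative power of $x$. This is (i).

We prove (ii) and then (iii), for general weights. For (ii) use a model of type A and put
$m_+=0$. For (iii) use a model of type D with $m_+=m/2$. In both, place charges $m$ at
$\pm y$, a charge $w_1$ at $\xi$, and many further charges at general points (with their
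mirror images in type D). Twist by $(m,w_1,w_2,w_3)$. By Lemma~\ref{LG}(c), the collision
$y=0$ has the type in question.

\emph{Step 1: resonances.} Near the collision,
$W=m\log(x^2-y^2)+m_+\log x^2+V(x,y)$ with $V$ holomorphic, and we may assume $V(0,0)=0$.
Expanding under the integral sign gives
\[
v=\eta(\one,s)=\kappa y\,\phi_1\,e^{\tilde u/z}\,\mathbb E\big(e^{-V/z}\big),\qquad
\mathbb E(x^{2l})=y^{2l}\prod_{i=0}^{l-1}\frac{i+\frac12-m_+/z}{i+\frac32-\mu/2z}.
\]
Here $\mathbb E$ is linear and kills odd powers of $x$, and $\tilde u=O(y)$ is independent
of $z$. By \eqref{ode}, the other components of $s$ are $(\partial_au_0-z\partial_a)v$, so
the resonances are read off from the poles of $v$.

The denominator above vanishes at $z=\mu/j$ for odd $j$ with $3\le j\le2l+1$. So all
resonances are odd, whatever $m$ and $m_+$ are. At these points the numerator never
vanishes in case (ii), and it vanishes in case (iii) exactly when $3$ divides $j$. Hence
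the resonances lie in $\mathcal N$. For $1<j\in\mathcal N$, the coefficient of $y^j$ in
$v_j$ is a non-zero constant times
\[
a_j=\text{the coefficient of $x^{j-1}$ in }e^{-jV(x,0)/\mu}.
\]
The $a_j$ are triangular in the Taylor coefficients of $V(x,0)$, and so algebraically
independent.

\emph{Step 2: a counterexample gives a non-constant polar coefficient.} Suppose the gap
fails. Choose a failure with $g$ minimal and then with $\nu=\sum(j_i-1)$ minimal. By
\eqref{string} we may take all $j_i>1$, and $0<\nu<2g-2$. By the proof of Lemma~\ref{pole}
and the minimality of $g$, the polar part of $F_g$ at $y=0$ is that of
$\int\Ho_\rho K_{g,0}[v]$. Expand this using \eqref{leaf}. In the coefficient of
$y^{2-2g+\nu}$, terms containing an insertion $\phi_1$ or a subleading coefficient of some
$v_j$ vanish, by the minimality of $\nu$. This coefficient is therefore a non-constant
polynomial in the $a_j$. It is thus a non-constant polynomial $\Psi$ in finitely many Taylor
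coefficients of $V(x,0)$, only even ones occurring in type D.

\emph{Step 3: moving the extra charge.} The collisions $\xi=\pm y$ have
$\rho=\gamma(m+w_1,w_2,w_3)$ and fall under (i). In type D there is also the collision
$\xi=0$. It has total charge $\mu'=2w_1+m$ and $\rho=\gamma(\mu',-\mu'/2,m/2,w_2,w_3)$, and
its resonances are odd by Step~1. So it falls under (ii).

By Lemma~\ref{pole}, subtracting constant multiples of $(\xi\pm y)^{2-2g}$ and $\xi^{2-2g}$
from $F_g$ removes these poles. It does not change the polar part along $y=0$. By
Lemma~\ref{LG}(a), the only remaining polar divisor near $y=\xi=0$ is $y=0$. Hence $\Psi$ is
regular at $\xi=0$.

For $l\geq1$, the $l$th Taylor coefficient of $\ell(x-\xi)$ is a polynomial of degree exactly
$l$ in $\coth(\xi/2)$. So $\Psi$ is a polynomial in $\coth(\xi/2)$, and being regular at
$\xi=0$ it is independent of $\xi$. By the same fact, the contribution of a moving charge
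traces a curve in the space of Taylor coefficients which lies in no affine hyperplane. With
enough further charges, their total contribution is therefore Zariski dense in that space. It
follows that the polynomial $\Psi$ is invariant under translation by the difference of any two
points on the curve traced by the charge $w_1$. These differences span the space, so $\Psi$ is
constant. This contradicts Step~2.\qed

\subsection{Relating $Y$ to the models}\label{compare}
Return to $Y$, $Y'$ and $C$ as in \S\ref{overview}, and from now on write $x=q^C$. Let $I$
consist of $C$ and, if it exists, $C_0$. Write $q_I$ for the quantum parameters of these curves
and $q'$ for the others. By localization, $\Omega^I=\Omega|_{q'=0}$ is a direct sum over the
connected components of the union of $C$ with the fixed locus. We call these components
\emph{blocks}. A block is a point or a chain of at most two curves.

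\begin{lem}\label{blocks}
The theory of each block is a model of type A or D, twisted by $(t,w,\ep_1,\ep_2)$. As a
rational function, $\Omega^I$ is the same for $Y$ and $Y'$.
\end{lem}
\pf Suppose that we can choose fixed points $p_1,\dots,p_n$, including all the nodes of the
block, so that its curves are the links $p_jp_{j+1}$. Then use type A with the charges of these
points. Choose $m_0$ so that the weights \eqref{weights} at $p_j$ are
$(-M_j,M_{j-1},t+w-m_j)$. Otherwise the block consists of such a chain $p_1,\dots,p_n$, followed
by $C_0$, and $C_0$ contains two nodes besides $p_n$. Then use type D with $m_\pm=\pm t$. In both
cases $W'(\pm\infty)\ne0$, since zero weights occur only along $C_0$.

We first compare the theories at $q=0$. If $C_0$ is not in the block, then Lemma~\ref{LG}(b),
after twisting, is the localization formula for constant maps. The element $f_l$ corresponds to
a divisor of degree $\partial\log q_j/\partial y_l$ on the $j$th curve.

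If $C_0$ is in the block, we perturb. In type A, add $\delta$ to $m_0$. This produces the weights
of the normal bundle of $C_0$ for an auxiliary rotation of $C_0$. In type D, put $t'=t-\delta$,
take $m_+=t$ and $m_-=-t'$, and replace $t$ by $t'$ in the twist and in the charges of smooth
points. Omitting $\ep_1,\ep_2$, the weights at $p_{n+1}$ become $(\delta,t,2t')$. Those at $p_n$
become $(-\delta,t,2t)$ if it is smooth, and $(-\delta,t',2t+\delta)$ if it is a node. These are
the weights of $\cO\oplus\cO(-2)$ and of $\cO(1)\oplus\cO(-3)$, as required. Now let $\delta\to0$,
using Lemma~\ref{LG}(a).

Next we compare the quantum products. There are $m_jm_l/t^2$ roots of class $y_j-y_l$. In type D
there are as many of class $y_j+y_l$, together with $4m_j/t$ of class $y_j$ and $\binom{m_j/t}2$ of
class $2y_j$. Since $\Li_3(X^2)=4\Li_3(X)+4\Li_3(-X)$, formulas \eqref{product} and \eqref{prepot}
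agree.

The two theories are thus semisimple, and their frames solve the same equation \eqref{ode}. So the
frames differ by factors $\rho_i(z)$ independent of $q$. Set to zero all quantum parameters except
the parameter $q_0$ of $C_0$. At an isolated fixed point, $\rho_i=1$ by the comparison at $q=0$. On
$C_0$, the square of the point class is $q_0$ times a unit. Hence there are two idempotents,
conjugate over $\C((q_0))$. By the uniqueness in (F1) they have the same factor $\rho$, and the two
theories on $C_0$ differ by $\Ho_\rho$. Inserting the point class at $q_0=0$ gives
$\lambda_g(\Ho_\rho-1)=0$ for all $g$. But $\lambda_g\ch_{2g-3}$ is a non-zero multiple of
$\lambda_g\lambda_{g-1}\lambda_{g-2}\ne0$ for $g\ge2$ \cite{FP}. So $\rho=1$.

Finally, the positive systems of $Y$ and $Y'$ differ by an element of the Weyl group of the diagram
$\Gamma$. The marked Dynkin diagram is unchanged, except that for $k=1$ the two vertices of $\Gamma$
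exchange roles. This element alters equivariant classes on $\Sh$ only by classes of curves in
$\Gamma$, so it does not affect the blocks disjoint from $C$. The block of $C$ gives the same model
on both sides, with two consecutive charges transposed, or with $y_1$ negated if $k=3$. The two
identifications of the state space agree, since both preserve $\one$ and the $\eta$-duals of the forms
$d\log q_j$, and these span.\qed

\medskip
Choose a lattice vector $D'\in\fa$ of degree zero on the curves in $I$ and of positive degree on the
other curves. It lies in a face common to both chambers. Grade $q^\beta$ by $\beta(D')$. The next proof
uses Birkhoff factorization in the manner of \cite{Gi}.

\begin{lem}\label{rational}
Each graded piece of $\Omega_{g,n}$ is a rational function of $q$, the same for $Y$ and $Y'$. Its poles
in the torus lie on collision divisors of the blocks. Along $x=1$, and along $x=-1$ if $k=3$, the frame
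of $\Omega$ is a simple degeneration, with $e$ constant and of the following type.
\[
\begin{array}{c|c|c|l|c}
k&x&\mu&\quad\rho&\text{case of Proposition~\ref{gaps}}\\\hline
0&1&2t&\gamma(2t,-t,w,\ep_1,\ep_2)&\mathrm{(ii)}\\
1&1&3t&\gamma(3t,\ep_1,\ep_2)&\mathrm{(i)}\\
2&1&4t&\gamma(4t,-2t,t,\ep_1,\ep_2)&\mathrm{(ii)}\\
3&1&6t&\gamma(6t,-3t,-2t,t,t,\ep_1,\ep_2)&\mathrm{(iii)}\\
3&-1&2t&\gamma(2t,-t,w,\ep_1,\ep_2)&\mathrm{(ii)}
\end{array}
\]
\end{lem}
\pf By \eqref{product}, each graded piece of $D'*$ is a polynomial in $q$. The piece of degree zero is
the cup product with $D'$, which is a scalar on each block. Solve
\[
z\,\partial_{D'}L+(D'*)L-L(D'\cup)=0,\qquad L|_{q'=0}=1,
\]
degree by degree over $\C((z))$. The graded pieces of $L$ are polynomials in $q$, and they are the same
for $Y$ and $Y'$.

Let $r_i$ and $r_i^I$ be the frames of $\Omega$ and $\Omega^I$, and let $\delta_i=u_i-u_i^I$, which has
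positive degree. By \eqref{ode} in the direction $D'$,
\begin{equation}\label{L}
r_i=e^{\delta_i/z}Lr_i^I.
\end{equation}
Let $\tau$ be the shift of $\Omega^I$ which adds $\delta_i$ to its canonical coordinates. Let
$r_i^I(\tau)$ be the frame of the shifted theory, and define $P(z)$ by $Pr^I_i(\tau)=r_i$. Let
$S_\tau=1+O(1/z)$ solve $z\,dS=-d\tau*_\tau S$ with $S_0=1$. By (F2),
$S_\tau r^I_i=e^{-\delta_i/z}r_i^I(\tau)$, so $L=PS_\tau$.

Such a factorization is computed from $L$ degree by degree, by separating the negative powers of $z$ from
the rest. Also $S_\tau\one=\one-\tau/z+\cdots$. Hence $P$ and $\tau$ have polynomial graded pieces and are
the same for $Y$ and $Y'$. By (F3), each graded piece of $\Omega_{g,n}$ is a finite expression in $P$,
$\tau$ and $\Omega^I$. Lemmas~\ref{LG}(a) and~\ref{blocks} now give the first two assertions.

Let $D\in\fa$ be orthogonal to the wall, with degree one on $C$. Substitute
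$q^\beta\mapsto q^\beta e^{y\beta(D)}$, with $q$ on the divisor $x=\pm1$. The coefficient ring is
$A=\Bbbk[[q']]$, where $\Bbbk$ is an algebraic closure of the field of rational functions in the remaining
variable of $q_I$, if there is one. By Lemma~\ref{LG}(c), the $r^I_i$ form a simple degeneration of the
type in the table. The absence of negative powers of $z$ in \eqref{L} determines $\delta_i$ degree by
degree and shows that it is regular in $y$. So the $r_i$ form a simple degeneration with the same $\mu$.
By \eqref{product}, $e$ is a constant multiple of $D$. Equation \eqref{ode} in the direction $D'$,
restricted to $y=0$, now gives $\partial_{D'}\rho=0$. Thus $\rho$ keeps its value at $q'=0$.\qed

\begin{lem}\label{resonance}
In each row of the table, the resonant integers lie in the set $\mathcal N$ of Proposition~\ref{gaps}.
\end{lem}
\pf We may assume $k\ne1$. There is then an element $\iota$ of the Weyl group which preserves $J$, acts on
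$H$ as the reflection in $e$, and fixes the divisor pointwise. For $k=0$ or $3$ it is the reflection in the
highest root of $\Gamma$. For $k=2$ it is the product of the reflections in the two roots of height two. It
preserves \eqref{product}, so $\iota s(-y)=-s(y)$ by the uniqueness of the solution of \eqref{ode} starting
at $e$. The leading coefficient of $\sigma_j$ is fixed by $\iota$, by Lemma~\ref{pole}. So every resonant
$j$ is odd.

It remains to exclude $j\equiv3\pmod 6$ when $k=3$ and $x=1$. Use standard coordinates on $D_4$, in which the
three roots in $J$ are $y_1-y_2$ and $y_3\pm y_4$. Remove $y_1-y_2$ from $J$. By Lemma~\ref{zero}, formula
\eqref{product} gives a flat connection $z\,d+\mathcal A$, with $\mathcal A_a=a*$, on a larger space
$\widetilde H\supset H$. Restrict it to the plane $U=\{(y_1,y_2,0,0)\}$ through our point $q$. Here $D=(1,1)$.
Up to a regular term, $\mathcal A$ equals
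\[
\mathcal A^0_ab=t\sum_\alpha\frac{\alpha(a)\alpha(b)}{\alpha(y_1,y_2)}\,\alpha ,
\]
where $\alpha$ runs over $y_1\pm y_2$ once each and over $y_1,y_2$ four times each. For the Euler field $E$,
the operator $\mathcal A^0_E$ is $6t$ on $U$ and zero on $U^\perp$.

There is a unique formal series $\Phi=\sum_l\Phi_l:U\to\widetilde H$, with $\Phi_l$ homogeneous of degree $l$
and $\Phi_0$ the inclusion, such that
\[
z\,d\Phi+\mathcal A\Phi-\Phi\mathcal A^0=0.
\]
Indeed, the $E$-component determines $\Phi_l$ by inverting $lz-6t\Pi$, where $\Pi$ is the projection to
$U^\perp$. By flatness, the lowest term of the full left side is killed by an operator of the same form, so it
vanishes. On the line $yD$, the operator $\mathcal A_E$ preserves $H$ and equals $yD*$ there. Hence
$\Phi(yD)e=e^{-\tilde u/z}s$ for some $\tilde u=O(y)$ independent of $z$.

Let $\varphi$ be the residue of $\Phi_j$ at $z=6t/j$. The coefficient of $y^j$ in $\sigma_j$ is a multiple of
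$\varphi(D)e$. The lower $\Phi_l$ are regular at this value of $z$, so $\varphi$ takes values in $U^\perp$ and
satisfies $z\,d\varphi=\varphi\mathcal A^0$. Since $\mathcal A^0_ab$ is symmetric, each component of $\varphi$ is
$dp$ for a homogeneous polynomial $p$ of degree $2n=j+1$. With $\nu=j/6$, the mixed equation is
\[
(y_1^2-y_2^2)\,\partial_1\partial_2p=2\nu\,(y_1\partial_2-y_2\partial_1)p .
\]
By uniqueness, $\Phi$ is equivariant for the Weyl elements which negate $(y_1,y_4)$ or $(y_2,y_4)$. So
$p=\sum c_ly_1^{2l}y_2^{2n-2l}$, and the equation reads
\[
(n-l)(l-\nu)c_l=(l+1)(n-l-1-\nu)c_{l+1}.
\]
As $\nu\notin\Z$, the $c_l$ are proportional to $\binom\nu l\binom\nu{n-l}$. Therefore $p(D)$ is a multiple of
$\binom{2\nu}n$. This vanishes when $2\nu=j/3$ is an integer, because $j/3<n$. By Euler's identity
$\varphi(D)e=0$, and $j$ is not resonant by Lemma~\ref{pole}.\qed

\subsection{The three formulas}\label{finish}
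We begin with degree one. The formula below is the one predicted by the membrane index \cite{NO}; compare the
conjectures of \cite{GPS}.

\begin{lem}\label{degone}
Let $N=\bigoplus_{i=1}^4\cO(d_i)$ on $\mathbb P^1$, with $\sum d_i=-2$, carry a torus action preserving the volume
form of its total space. Suppose that $H^0(N)$ has no zero weight. The sum over all genera of the degree one
invariants of the total space is
\[
\prod_{b\in H^1(N)}[b]\Big/\prod_{b\in H^0(N)}[b],
\]
the products being over weights.
\end{lem}
\pf By continuity we may use the full torus. Let the weights at the two fixed points be $(a;\mathbf b)$ and
$(-a;\mathbf b')$, where $b_i'=b_i-d_ia$ and $a+\sum b_i=0$. Localization gives $e(H^1(N))/e(H^0(N))$ times
$\mathsf V(a;\mathbf b)\mathsf V(-a;\mathbf b')$, where
\[
\mathsf V(a;\mathbf b)=1+\sum_{g\ge1}\int_{\M_{g,1}}\frac{\Lambda(a)\prod_i\Lambda(b_i)}{a(a-\psi)}.
\]
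Put $\mathsf S(b)=[b]/b$. Mumford's relation and the degree one case of the Mari\~no-Vafa formula \cite{LLZ} give
\begin{equation}\label{MV}
\mathsf V(a;b,-b,b',-a-b')=1/\mathsf S(b).
\end{equation}

First let $(d_i)=(-1,-1,0,0)$. By Lemma~\ref{LG}(b) and the genus zero multiple cover formula, the Gromov-Witten
theory has the same quantum product and the same semisimple limit at $q=0$ as the type A model with charges
$m_1=b_1+a$, $m_2=b_2$ and $M_1=-a$, twisted by $(m_1,m_2,b_3,b_4)$. By (F1) and (F2) the two theories coincide.
The only collision has $\rho=\gamma(-b_3-b_4,b_3,b_4)$, and the theory is regular at $q=0$ and $q=\infty$.

The polar part of $\Li_{3-2g}(e^y)$ is $(2g-3)!\,y^{2-2g}$ for $g\ge2$. Hence Lemma~\ref{pole} and
Proposition~\ref{gaps}(i) show that the part of $F_g$ of non-zero degree is a multiple of $\Li_{3-2g}(q)$. The same
holds for $g=1$, using $dF_1$. By \eqref{kappa} the multiple depends only on $b_3$ and $b_4$. So we may evaluate
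the degree one term at $a=b_3=-b_1$, where \eqref{MV} applies at both fixed points. We get
$\mathsf V(a;\mathbf b)\mathsf V(-a;\mathbf b')=1/\mathsf S(b_3)\mathsf S(b_4)$, as claimed.

For general $d_i$, choose a formal series $\Theta$ with $\Theta(b)/\Theta(b-a)=\mathsf S(b)$; its logarithm is a sum
of Bernoulli polynomials in $b/a$. The lemma asserts that
\[
\Big(\mathsf V(a;\mathbf b)\prod_i\Theta(b_i)\Big)\cdot
\Big(\mathsf V(-a;\mathbf b')\prod_i\Theta(b'_i-a)^{-1}\Big)=1.
\]
We know this for every permutation of $(-1,-1,0,0)$. So the second factor is unchanged when $a$ is added to one
$b'_i$ and subtracted from another. These moves connect all $(d_i)$ with sum $-2$.\qed

\medskip
Formula \eqref{one} follows from Lemma~\ref{degone} and \eqref{normal}, since the localization formula in class $C$
involves only the equivariant $K$-theory class of the normal bundle.

In genus zero, \eqref{wall} and \eqref{cover} follow from Lemma~\ref{zero}, so let $g\ge1$. By
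Lemmas~\ref{rational} and~\ref{resonance} and Proposition~\ref{gaps}, Lemma~\ref{pole} applies in every row of the
table. Hence there are constants $c_\pm$, with $c_-=0$ unless $k=3$, such that
\[
dF_g-c_+\,d\Li_{3-2g}(x)-c_-\,d\Li_{3-2g}(x^2)
\]
has no pole along $x=\pm1$. The remaining denominators of its graded pieces are monomials and factors $1\pm q^\beta$,
where $\beta$ is positive on both chambers. So its expansions in the two chambers are the same series. This proves
\eqref{wall}.

In that series a non-zero multiple of $C$ cannot occur, since it is not effective on both sides. Therefore
\[
\sum_{d\ge1}\N^g_{dC}\,x^d=c_+\Li_{3-2g}(x)+c_-\Li_{3-2g}(x^2),
\]
and $c_+=\N^g_C$. Finally, the first and last rows of the table have the same $\rho$ and $\mu$. If we use the
coordinate $\log x^2$ in the last row, they also have the same residue \eqref{kappa}, since in both a single root
contributes to the pole of \eqref{product}. So their polar parts agree, and $c_-=\N^g_\circ$ when $k=3$. This proves
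\eqref{cover}, and with it Theorems~\ref{general} and~\ref{main}.\qed

\section{The $E_6$ case: the tetrahedral group}

Let $G$ be the rotation group of the tetrahedron. Its root system is $E_6$, and the binary roots are the three
neighbours of the trivalent vertex. The fibre of $Y$ over the origin is a chain $C_1,C_0,C_2$, corresponding to the
non-trivial irreducible representations of dimensions $1,3,1$. Write $(d_1,d_0,d_2)$ for the class
$d_1C_1+d_0C_0+d_2C_2$, and put $\chi=e^{t/2}+e^{-t/2}$. The $33$ non-binary positive roots give the following
refined BPS indices.
\[
\begin{array}{l|c|c}
\quad\beta&\text{roots in each class}&\mathsf n_\beta\\\hline
(0,1,0)&8&\chi^2\\
(1,1,0),\ (0,1,1),\ (1,2,1)&4&\chi\\
(1,0,0),\ (0,0,1),\ (1,2,0),\ (0,2,1),\ (1,1,1),\ (1,3,1)&2&1\\
(0,2,0)&1&\chi^{-1}
\end{array}
\]
The curve $C_0$ has normal bundle $\cO(1)\oplus\cO(-3)$. Its first invariants are
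\[
\N^0_{C_0}=\frac4{\ep_1\ep_2},\qquad
\N^1_{C_0}=\frac13-\frac{t^2}{2\ep_1\ep_2},\qquad
\N^2_{C_0}=\frac{\ep_1\ep_2}{60}-\frac{11t^2}{120}+\frac{49t^4}{480\,\ep_1\ep_2}.
\]
The terms without $t$ are those determined in \cite{BG}.

\end{document}
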